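# The static half-duplex MIMO relay tradeoff by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévêque, Vignat and Yüksel expressed the cut-set diversity–multiplexing tradeoff of the static half-duplex MIMO relay channel as the value of a minimization problem. We give a short, self-contained proof of their theorem for all antenna numbers and all time splits. It uses Gram–Schmidt orthogonalization and union bounds, and needs no eigenvalue density, no integral over the unitary group and no Laplace method. Two short complements prove the explicit curve that they extrapolated from numerical data and reprove their asymptotics for spherical integrals.

## 1. Introduction

A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. We write $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants depending only on the matrix dimensions. Logarithms are natural.

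### The theorem

Let $G$ and $H$ be independent standard Gaussian matrices of sizes $n\times p$ and $n\times m$. For $\tau\in[0,1]$ and $P>1$, put
$$
L_\tau=(1-\tau)\log\det(I+PGG^*)+\tau\log\det(I+PGG^*+PHH^*).
$$
Suppose the source, relay and destination have $p$, $m$ and $n$ antennas, and the relay listens for a fraction $t$ of the time. The cut-set bound at the destination is then $L_{1-t}$. The bound at the source is $L_t$ with $n$ and $p$ interchanged.

Call a pair $(\alpha,\beta)$ *feasible* if $0\le\alpha_1\le\dots\le\alpha_{n\wedge p}$, $\ 0\le\beta_1\le\dots\le\beta_{n\wedge m}$, and
$$
\alpha_j+\beta_k\ge1\quad\text{whenever } j+k=n+1. \tag{1}
$$
With sums over $j\le n\wedge p$ and $k\le n\wedge m$, define
$$
\begin{aligned}
F(\alpha,\beta)&=\sum_j(n+p-2j+1)\alpha_j+\sum_k(n+m-2k+1)\beta_k\\
&\qquad-m\sum_j(1-\alpha_j)^++\sum_{j,k}(1-\alpha_j-\beta_k)^+,\\
\rho(\alpha,\beta)&=\sum_j(1-\alpha_j)^++\tau\sum_k(1-\beta_k)^+,\\
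d_\tau(r)&=\min\{F(\alpha,\beta):(\alpha,\beta)\text{ feasible},\ \rho(\alpha,\beta)\le r\}.
\end{aligned}
$$

**Theorem 1** (Lévêque–Vignat–Yüksel [1]). *For all $p,m,n\ge1$, $\tau\in[0,1]$ and $r>0$,*
$$
\lim_{P\to\infty}\frac{-\log\mathbb P(L_\tau<r\log P)}{\log P}=d_\tau(r).
$$

At $r=0$ the outage event is empty, and the tradeoff is understood as the limit $r\downarrow0$.

We prove slightly more. For $P\ge P_0$,
$$
C^{-1}P^{-d_\tau(r)}\le\mathbb P(L_\tau<r\log P)\le C(\log P)^{2n}P^{-d_\tau(r)}, \tag{2}
$$
where $C$ and $P_0$ depend only on $p,m,n,r$. Since this is uniform in $\tau$, optimizing the time split commutes with the limit. The cut-set tradeoff is therefore
$$
d_{\rm HD}(r)=\sup_{t\in[0,1]}\min\{d_{1-t}(r),\tilde d_t(r)\},
$$
where $\tilde d$ is $d$ with $n$ and $p$ interchanged. That this bound is achieved by compress-and-forward, given suitable channel knowledge, is a separate result of Yüksel and Erkip [2]. It is quoted in [1] and is not used here.

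### Previous proofs

The proofs I know follow Zheng and Tse [3]: find a joint eigenvalue density, estimate it, and apply Laplace's method. The hard part is the density of the correlated Wishart matrix $H^*(I+PGG^*)^{-1}H$.

- In [1] this density is written as a spherical integral over the unitary group. The integral is then estimated by a long column-by-column conditioning argument.
- Karmakar and Varanasi [5, 6] start from exact determinantal formulas for correlated Wishart densities and find their asymptotics, as Yang and Belfiore [4] had done for product channels. They also treat dynamic relays, which we do not consider.
- Graczyk and Sawyer [7] prove sharp uniform estimates for the unitary spherical integral. Their proof is an induction based on a recursive integral formula.

### What is new

The quantity $L_\tau$ is monotone in the relevant eigenvalues, so their *distribution function* is enough. For a Wishart matrix with arbitrary covariance, this function is an explicit product up to constant factors (the Lemma in Section 2). Applying that one estimate to $G$ and to $H$ proves Theorem 1. The complete proof is Sections 2 and 3.

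The last two sections cover the other results of [1] and are not needed for Theorem 1.

- Section 4 solves the minimization for all $p,m,n,\tau$. In particular it proves the explicit curve for $p=n$. In the arXiv version of [1], that curve is extrapolated from numerical data and proved only to be an upper bound. The case $m=1$ is treated analytically in [6]; I know of no earlier proof for general $m$ and $n$.
- Section 5 proves the spherical integral asymptotics of [1], with constant-factor accuracy, by direct comparison with a Gaussian matrix.

The ingredients are classical: the Bartlett decomposition (see [8] for the complex case) and column pivoting [9]. Greedy Gram–Schmidt was applied to i.i.d. Rayleigh channels in [10, 11], and the Bartlett decomposition gives small-ball lower bounds in [12]. We keep from [1] the determinant factorization (7). The rounding in Section 4 is the usual device behind the Lovász extension [13].

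## 2. A small-ball estimate

**Lemma.** *Let $X$ be an $m\times n$ standard Gaussian matrix, let $q=m\wedge n$, and let $W=\operatorname{diag}(w_1,\dots,w_n)$ with $w_1\ge\dots\ge w_n>0$. Let $\mu_1\ge\dots\ge\mu_q$ be the $q$ largest eigenvalues of $XWX^*$. Then for $\infty\ge s_1\ge\dots\ge s_q>0$,*
$$
\mathbb P(\mu_k\le s_k\text{ for all }k)\asymp\prod_{j=1}^n\prod_{k=1}^m\Big(1\wedge\frac{s_{j\wedge k}}{w_j}\Big).
$$

*Proof.* Call the event $A$. For a fixed permutation $\pi$, apply Gram–Schmidt to the columns of $XW^{1/2}$ in the order $\pi(1),\dots,\pi(n)$. Almost surely this gives a $q\times n$ upper triangular matrix $R^\pi=(r_{kj})$ with positive diagonal and squared singular values $\mu_1,\dots,\mu_q$.

Given the earlier columns, each new column is an isotropic Gaussian vector. Hence the variables $|r_{kj}|^2/w_{\pi(j)}$ are independent, with law $\Gamma(1)$ for $k<j$ and $\Gamma(m-j+1)$ for $k=j$. Here $\Gamma(i)$ is the law of the squared norm of a standard Gaussian vector in $\mathbb C^i$, which gives mass $\asymp(1\wedge x)^i$ to $[0,x]$.

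So for any $c>0$ depending only on the dimensions, the event
$$
B_\pi(c)=\{|r_{kj}|^2\le c\,s_k\text{ for all }k,j\}
$$
satisfies
$$
\mathbb P(B_\pi(c))\asymp V_\pi:=\prod_{k=1}^m\prod_{j=1}^n\frac{s_{j\wedge k}\wedge w_{\pi(j)}}{w_{\pi(j)}}.
$$
If $s\ge s'$ and $w\ge w'$, then $(s\wedge w')(s'\wedge w)\le(s\wedge w)(s'\wedge w')$. Undoing an inversion of $\pi$ therefore cannot decrease $V_\pi$, so $V_\pi\le V_{\rm id}$. Since $V_{\rm id}$ is the product in the statement, it suffices to prove, for some $C=C(m,n)$, that
$$
B_{\rm id}(n^{-2})\subseteq A\subseteq\bigcup_\pi B_\pi(C).
$$

*First inclusion.* Replacing rows $k,\dots,q$ of $R^{\rm id}$ by zero leaves a matrix of rank less than $k$. Thus $\mu_k\le\sum_{i\ge k}\sum_j|r_{ij}|^2$, and this is at most $s_k$ on $B_{\rm id}(n^{-2})$.

*Second inclusion.* Given $X$, choose $\pi$ greedily: at each step take a column farthest from the span of those already taken. Then $|r_{ij}|\le r_{kk}$ whenever $i,j\ge k$. The leading $k\times k$ block of $R^\pi$ is therefore $\operatorname{diag}(r_{11},\dots,r_{kk})\,T$, where $r_{11}\ge\dots\ge r_{kk}$ and $T$ is triangular with unit diagonal and entries of modulus at most $1$.

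By Cramer's rule, $\|T^{-1}\|^2\le C$. The singular values of a matrix dominate those of its submatrices, so $\mu_k\ge r_{kk}^2/C$. On $A$ this gives $|r_{kj}|^2\le r_{kk}^2\le Cs_k$ for all $k,j$. ∎

## 3. Proof of Theorem 1

### Step 1. Rewriting the minimum

Lowering every coordinate greater than $1$ to $1$ preserves feasibility and $\rho$, and does not increase $F$. So we may work in the set $K$ of all pairs $(\alpha,\beta)$ of nondecreasing sequences with entries in $[0,1]$.

Put $\alpha_j=1$ for $p<j\le n$, and put $\gamma_j=1-\alpha_{n+1-j}$ for $j\le n$. Then $\gamma$ is nondecreasing, and (1) says that $\beta_k\ge\gamma_k$ for all $k\le n\wedge m$. Define
$$
S(\alpha,\beta)=\sum_{j=1}^p\sum_{k=1}^n\alpha_{j\wedge k}+\sum_{j=1}^n\sum_{k=1}^m(\beta_{j\wedge k}-\gamma_j)^+ .
$$

At feasible points of $K$ we have $S=F$. Indeed, the first double sum is $\sum_j(n+p-2j+1)\alpha_j$. By the identity $x^+=x+(-x)^+$, the second is
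$$
\sum_{k=1}^{n\wedge m}(n+m-2k+1)\beta_k-m\sum_{j=1}^n\gamma_j+\sum_{j=1}^n\sum_{k=1}^m(\gamma_j-\beta_{j\wedge k})^+ .
$$
The last sum equals $\sum_{j\le n}\sum_{k\le n\wedge m}(\gamma_j-\beta_k)^+$, because the terms with $k\ge j$ vanish in both. This is the last term of $F$.

At any point of $K$, replacing each $\beta_k$ by $\max(\beta_k,\gamma_k)$ enforces (1) and does not increase $\rho$. It leaves $S$ unchanged, since $\gamma_{j\wedge k}\le\gamma_j$. Hence
$$
d_\tau(r)=\min\{S(\alpha,\beta):(\alpha,\beta)\in K,\ \rho(\alpha,\beta)\le r\}. \tag{3}
$$

On $K$, the function $S$ is convex with values in $[0,n(p+m)]$, and $\rho$ is affine and attains $0$. So $d_\tau$ is convex and nonincreasing on $[0,\infty)$, with values in $[0,n(p+m)]$. It follows that
$$
|d_\tau(r\pm\delta)-d_\tau(r)|\le 2n(p+m)\,\delta/r\qquad(0\le\delta\le r/2). \tag{4}
$$
From now on, $\delta=2n/\log P$ and $P$ is large. By (4), it suffices for (2) to prove
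$$
C^{-1}P^{-d_\tau(r-\delta)}\le\mathbb P(L_\tau<r\log P)\le C(\log P)^{2n}P^{-d_\tau(r+\delta)}. \tag{5}
$$

### Step 2. Events of probability $P^{-S}$

For a positive diagonal matrix $D$, put
$$
\Phi(D)=(1-\tau)\log\det D+\tau\log\det(D+PHH^*).
$$
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ list the eigenvalues of $GG^*$ in decreasing order. Since $H$ is independent of $G$ and has a unitarily invariant law, we may take $L_\tau=\Phi(I+P\Lambda)$. Monotonicity of the determinant gives
$$
\Phi(D)\le\Phi(D')+n\log c\qquad\text{if }D\le cD'\text{ and }c\ge1. \tag{6}
$$

For a fixed $(\alpha,\beta)\in K$, let $D_\alpha=\operatorname{diag}(P^{1-\alpha_1},\dots,P^{1-\alpha_n})$. Let $\mu_1^\alpha\ge\dots\ge\mu^\alpha_{n\wedge m}$ be the largest eigenvalues of $H^*D_\alpha^{-1}H$. Since $\det(D+PHH^*)=\det D\,\det(I+PH^*D^{-1}H)$,
$$
\Phi(D_\alpha)=\sum_j(1-\alpha_j)\log P+\tau\sum_k\log(1+P\mu_k^\alpha). \tag{7}
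$$

Define the event
$$
E(\alpha,\beta)=\{\lambda_j\le P^{-\alpha_j}\text{ for all }j\}\cap\{\mu_k^\alpha\le P^{-\beta_k}\text{ for all }k\}.
$$
Let $E'(\alpha,\beta)$ be the same event without the conditions in which $\alpha_j=0$ or $\beta_k=0$.

Because $D_\alpha$ is deterministic, the conditions on $\lambda$ and those on $\mu^\alpha$ are independent. Apply the Lemma to $G$ with all weights $1$. Apply it also to $H^*$, with its columns reversed, with weights $w_j=P^{-\gamma_j}$. This gives
$$
\mathbb P(E(\alpha,\beta))\asymp\mathbb P(E'(\alpha,\beta))\asymp P^{-S(\alpha,\beta)}. \tag{8}
$$
For $E'$, the thresholds equal to $1$ are replaced by $\infty$. This does not change the product in the Lemma, since all weights are at most $1$.

### Step 3. Lower bound

On $E(\alpha,\beta)$ we have $I+P\Lambda\le2D_\alpha$ and $1+P\mu_k^\alpha\le2P^{1-\beta_k}$. By (6) and (7),
$$
L_\tau\le\rho(\alpha,\beta)\log P+2n\log2<(\rho(\alpha,\beta)+\delta)\log P.
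$$
Take $(\alpha,\beta)$ to be a minimizer in (3) at rate $r-\delta$. Then $E(\alpha,\beta)\subseteq\{L_\tau<r\log P\}$, and (8) gives the first inequality in (5).

### Step 4. Upper bound

Let $N=\lceil\log P\rceil$. For $x\ge0$, let $\theta(x)$ be the largest $\theta\in\{1/N,2/N,\dots,1\}$ with $x\le P^{-\theta}$, or $0$ if there is none. The function $\theta$ is nonincreasing. Since $P^{1/N}\le e$, it satisfies
$$
P^{1-\theta(x)}\le e\,(1+Px).
$$

Given a realization of $G$ and $H$, put $\alpha_j=\theta(\lambda_j)$ and then $\beta_k=\theta(\mu_k^\alpha)$. Then $(\alpha,\beta)\in K$, the realization lies in $E'(\alpha,\beta)$, and $D_\alpha\le e(I+P\Lambda)$. By (7) and (6),
$$
\rho(\alpha,\beta)\log P\le\Phi(D_\alpha)+n\le L_\tau+2n .
$$
Thus $\{L_\tau<r\log P\}$ is covered by the events $E'(\alpha,\beta)$ for which $\rho(\alpha,\beta)\le r+\delta$ and all coordinates are multiples of $1/N$. There are at most $(N+1)^{2n}$ such events. By (8) and (3), each has probability at most $CP^{-d_\tau(r+\delta)}$. This proves (5), and hence (2) and Theorem 1. ∎

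## 4. The explicit curves

Call a pair of integers $(a,b)$ *admissible* if $0\le a\le p$, $\ 0\le b\le m$ and $a+b\le n$. Put
$$
c(a,b)=(n-a)(p-a)+(n-a-b)(m-b).
$$

**Theorem 2.**

(i) *The function $d_\tau$ is the largest convex nonincreasing function $f$ on $[0,\infty)$ such that $f(a+\tau b)\le c(a,b)$ for all admissible $(a,b)$.*

(ii) *Let $p=n$ and $l_0=n\wedge\lfloor(m+1)/3\rfloor$. Then $d_{\rm HD}=d_{1/2}$. This function vanishes for $r\ge n$, and on $[0,n]$ it is the piecewise linear curve through the points*
$$
\begin{array}{ll}
\big(l/2,\ n^2+(m-l)(n-l)\big), & 0\le l\le l_0,\\[2pt]
\big(l_0/2+l,\ l_0^2+(n+m-l)(n-l_0-l)\big), & 0\le l\le n-l_0,\\[2pt]
\big(n-l/2,\ l^2\big), & 0\le l\le l_0,
\end{array}
$$
*where $l$ is an integer.*

*Proof of* (i). Consider a point of $K$ with all coordinates in $\{0,1\}$, having $a$ zeros in $\alpha$ and $b$ zeros in $\beta$. It is feasible exactly when $a+b\le n$. At this point $\rho=a+\tau b$ and
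$$
F=(n-a)(p-a)+(n-b)(m-b)-ma+ab=c(a,b).
$$
Together with Step 1, this shows that $d_\tau$ is one of the functions described.

Now let $f$ be any such function, and let $(\alpha,\beta)\in K$ be feasible with $\rho(\alpha,\beta)\le r$. For $u$ uniform on $(0,1)$, put
$$
\alpha_j'=\mathbf 1\{\alpha_j>u\},\qquad\beta_k'=\mathbf 1\{\beta_k\ge1-u\}.
$$
This is a feasible $\{0,1\}$-point with mean $(\alpha,\beta)$. Also $(1-\alpha_j'-\beta_k')^+=\mathbf 1\{\alpha_j\le u<1-\beta_k\}$ has mean $(1-\alpha_j-\beta_k)^+$. Hence both $\rho$ and $F$ are preserved in expectation. By Jensen's inequality,
$$
f(r)\le f(\rho(\alpha,\beta))\le\mathbb E f(\rho(\alpha',\beta'))\le\mathbb E F(\alpha',\beta')=F(\alpha,\beta).
$$
Thus $f\le d_\tau$.

*Proof of* (ii). By its definition, $d_\tau(r)$ is nondecreasing in $\tau$. One of $t$ and $1-t$ is at most $1/2$, so $d_{\rm HD}=d_{1/2}$, as observed in [2].

For $p=n$ and $r=a+b/2$, expanding gives
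$$
c(a,b)=Q(r)+h(b),\qquad Q(r)=(n-r)(n+m-r),\qquad h(b)=\tfrac14\,b\,(3b-2m).
$$
We have $h(b)-h(b-1)=(6b-2m-3)/4$. So on $\{0,\dots,n\}$ the function $h$ decreases up to $l_0$ and increases afterwards, always by steps of size at least $1/4$. Extend $h$ from the integers by linear interpolation, and for $r\in[0,n]$ put
$$
\ell(r)=\min(2r,\,2n-2r,\,l_0),\qquad g(r)=Q(r)+h(\ell(r)).
$$
The function $g$ is convex, because $\ell$ is concave and $h$ is convex and nonincreasing on $[0,l_0]$.

Let $f$ be the curve in the statement. Its listed points are the points $(a+b/2,\,c(a,b))$ for $(a,b)=(0,l)$, $(l,l_0)$ and $(n-l,l)$. These are exactly the admissible pairs with $b=\ell(a+b/2)$. So $f$ interpolates $g$ and is convex on $[0,n]$. It is nonnegative with $f(n)=0$, so its extension by zero is convex and nonincreasing.

Moreover, $f(r)\le g(r)+1/4$ whenever $r\in[0,n]$ and $2r$ is an integer. Indeed, either $r$ is a listed abscissa, or both of $r\pm\frac12$ are listed and lie in $[l_0/2,\,n-l_0/2]$, where $g$ is a monic quadratic.

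Take any admissible pair that is not listed, and put $r=a+b/2$. Then $b\le\min(2r,2n-2r)$ and $b\ne\ell(r)$, so $h(b)\ge h(\ell(r))+1/4$. Therefore
$$
c(a,b)\ge g(r)+\tfrac14\ge f(r).
$$
By (i), $f\le d_{1/2}$. Conversely, $d_{1/2}$ is convex and is at most $f$ at the listed abscissae and for $r\ge n$. Hence $d_{1/2}\le f$. ∎

This also settles the comparison with full duplex made in [1]. For $p=n$, the full-duplex curve interpolates $Q$ linearly at the integers [2]. It is never below $d_{\rm HD}$, since $c(a,0)=Q(a)$. If $m=1$, then $l_0=0$ and the two curves coincide. If $m\ge2$, they differ: their values at $r=n-\frac12$ are $1$ for half duplex and $(m+1)/2$ for full duplex.

## 5. The spherical integral

**Theorem 3.** *Let $(\kappa_{jk})_{j,k\le n}$ be nonnegative and nonincreasing in each index. Put $\kappa=\max_j\kappa_{j,n+1-j}$ and $\Psi(X)=\sum_{j,k}\kappa_{jk}|x_{jk}|^2$. If $U$ is a Haar-distributed $n\times n$ unitary matrix, then $\mathbb E\,e^{-\Psi(U)}\le e^{-\kappa}$. If $\kappa\le1$, then*
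$$
\mathbb E\,e^{-\Psi(U)}\asymp\Pi:=\prod_{j,k}(1+\kappa_{jk})^{-1}.
$$

To recover the statement in [1], let $\alpha$ and $\beta$ be nondecreasing. Take $\kappa_{jk}=P^{1-\alpha_j-\beta_k}$ for $j\le n\wedge p$ and $k\le n\wedge m$, and $\kappa_{jk}=0$ otherwise. Then $\log\mathbb E\,e^{-\Psi(U)}/\log P$ tends to $-\sum_{j,k}(1-\alpha_j-\beta_k)^+$ if (1) holds, and to $-\infty$ if it fails.

*Proof.* Let $j+k=n+1$. The lower left $(n-j)\times k$ block of $U$ has a unit null vector, and the upper left $j\times k$ block maps it to a unit vector. The latter block thus has Frobenius norm at least $1$, so $\Psi(U)\ge\kappa_{jk}$. This proves the first claim.

If $T$ is upper triangular, then Cauchy–Schwarz and the monotonicity of $\kappa_{jk}$ in $k$ give
$$
\kappa_{jk}\Big|\sum_{l\le k}x_{jl}t_{lk}\Big|^2\le\Big(\sum_l\kappa_{jl}|x_{jl}|^2\Big)\Big(\sum_l|t_{lk}|^2\Big).
$$
Summing over $j$ and $k$,
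$$
\Psi(XT)\le\|T\|_F^2\,\Psi(X). \tag{9}
$$

Let $Z=UR$ be the Gram–Schmidt factorization of an $n\times n$ standard Gaussian matrix. For each fixed unitary $V$, the matrix $VZ$ has the law of $Z$ and has factors $VU$ and $R$. Hence $U$ is Haar-distributed and independent of $R$.

*Upper bound.* By (9) and independence,
$$
\Pi=\mathbb E\,e^{-\Psi(Z)}\ge\mathbb P(\|R\|_F\le1)\;\mathbb E\,e^{-\Psi(U)}.
$$
The probability is a positive constant, since $\|R\|_F=\|Z\|_F$.

*Lower bound.* Let $J$ be the antidiagonal permutation matrix, so that $\Psi(J)\le n$ when $\kappa\le1$. The event
$$
|z_{jk}-J_{jk}|^2\le\frac1{4n^2(1+\kappa_{jk})}\quad\text{for all }j,k
$$
has probability $\asymp\Pi$, because the Gaussian density is bounded above and below on bounded sets. On this event $\|Z-J\|_F\le1/2$, so $\|R^{-1}\|_F^2=\|Z^{-1}\|_F^2\le4n$. Also
$$
\Psi(Z)\le2\Psi(J)+2\Psi(Z-J)\le2n+1.
$$
Applying (9) to $U=ZR^{-1}$ gives $\Psi(U)\le4n(2n+1)$ on the event, which proves the lower bound. ∎
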